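\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ult}{Ult}

\title{A short proof of Kaplan's theorem\\ on the number of normal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaplan proved that if $\kappa$ is measurable and $1\leq\tau\leq\kappa^+$, then in some forcing extension each ground model normal measure on $\kappa$ has exactly $\tau$ lifts, these lifts share one ultrapower, and $\kappa$ carries no other normal measures. We give a simpler proof of this theorem, with the same forcing. The fusion along a club is replaced by one diagonal union, which handles all coordinates at once and reduces cardinal preservation to counting. The Gap Forcing Theorem is replaced by a recursion of length $\omega$.
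\end{abstract}

The axioms of ZFC say little about how many normal measures a measurable cardinal $\kappa$ carries. There is just one in $L[U]$, by Kunen \cite{Kunen}, and there can be $2^{2^\kappa}$, by Kunen and Paris \cite{KunenParis}. Friedman and Magidor obtained all the values allowed by GCH from a single measurable cardinal.

\begin{theorem}[Friedman--Magidor \cite{FM}]\label{thm:FM}
Let $\kappa$ be the measurable cardinal of $L[U]$. For every nonzero cardinal $\tau\leq\kappa^{++}$, some cardinal-preserving generic extension of $L[U]$ has exactly $\tau$ normal measures on $\kappa$.
\end{theorem}

Their argument combines nonstationary supports with generalized Sacks forcing, coding and inner model theory. For $\tau\leq\kappa^+$, Kaplan removed the last three ingredients and proved a stronger statement, valid over any ground model. This statement is the subject of the present paper.

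\begin{theorem}[Kaplan \cite{Kaplan}]\label{thm:main}
Let $\kappa$ be measurable and let $1\leq\tau\leq\kappa^+$. There is a poset $\ro^\tau$, preserving $\kappa$, $\kappa^+$ and the measurability of $\kappa$, such that the following hold in every generic extension by $\ro^\tau$.
\begin{enumerate}
\item For each normal measure $U\in V$ on $\kappa$, the normal measures on $\kappa$ that extend $U$ can be listed without repetitions as $\la U^*_\eta\colon\eta<\tau\ra$. They all have the same ultrapower, and their ultrapower embeddings extend that of $U$.
\item Each normal measure on $\kappa$ equals $U^*_\eta$ for some normal measure $U\in V$ and some $\eta<\tau$.
\end{enumerate}
If GCH holds in $V$, then $\ro^\tau$ preserves all cardinals.
\end{theorem}

The poset $\ro^\tau$ adds a Cohen real and then performs the \emph{splitting forcing} of Definition \ref{def:P}. The proof in \cite{Kaplan} rests on two tools, and we need neither.

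The first tool is the Fusion Lemma for nonstationary supports, which goes back to \cite{FM}; see also \cite{BU} and the later work of Apter, Kaplan and Poveda \cite{AKP}. It reduces the $\alpha$-th member of a sequence of dense sets to the coordinates $\leq\alpha$, for a club of $\alpha$. Its proof builds interlocking sequences of conditions, ordinals and clubs. In \cite{Kaplan} a second argument treats products of singular length, and cardinal preservation is deduced by factoring the forcing and applying the lemma to its initial segments. Our main observation is that for the splitting forcing one can meet all the requirements in turn and take the union, with no precaution to keep the domain small: Fodor's lemma shows that the result is a condition. This gives the reduction at \emph{every} $\alpha<\kappa$, and then a single count preserves $\lambda^+$ for regular and singular $\lambda$ alike. (Kaplan \cite{KaplanUA} has a fusion lemma without clubs for full support products over discrete sets. It does not apply here, since our set of coordinates must have measure one.)

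The second tool is Hamkins' Gap Forcing Theorem \cite{Hamkins}, which analyzes the restriction to $V$ of an elementary embedding of the extension. All that Theorem \ref{thm:main} requires from it is that $W\cap V\in V$ for each normal measure $W$ of the extension. We prove this special case directly, without mentioning embeddings. The device we use, listing the conditions of a small poset and mixing names, is adapted from Mitchell's proof of the approximation property \cite{Mitchell}; see also \cite{HJ}.

The forcing itself is Kaplan's, who credits Ben-Neria with the idea behind its final form and Gitik with pointing out that the Cohen real should be included. The construction of the lifts is also Kaplan's, and we repeat it in full. Beyond the basics of forcing and ultrapowers, we quote only two textbook facts.
\begin{itemize}
\item \emph{Silver's criterion} (see \cite{Cummings}). If $j\colon V\to M$ is elementary, $G\subseteq\po$ is generic over $V$, $H\subseteq j(\po)$ is generic over $M$ and $j[G]\subseteq H$, then $\dot x_G\mapsto j(\dot x)_H$ is an elementary embedding $V[G]\to M[H]$ that extends $j$ and sends $G$ to $H$.
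\item \emph{The L\'evy--Solovay theorem} \cite{LS}. After forcing with a poset of size less than $\kappa$, each normal measure $U\in V$ on $\kappa$ generates a normal measure, whose ultrapower embedding extends that of $U$.
\end{itemize}

Section \ref{sec:fusion} defines the splitting forcing and proves its preservation properties. Section \ref{sec:lifts} determines the lifts of a given normal measure. Section \ref{sec:restrict} shows that every normal measure is a lift and completes the proof. Section \ref{sec:remarks} comments on the scope of the argument.

Throughout, ``$p$ extends $q$'' means that $p$ is the stronger condition. Ultrapowers are identified with their transitive collapses, and $j_U$ is the ultrapower embedding of $U$.

\section{Fusion by diagonal unions}\label{sec:fusion}

Fix $\kappa$ and $\tau$ as in Theorem \ref{thm:main}. Since $\tau$ serves only as an index set, we may assume that it is a cardinal. Let $I$ be the set of inaccessible cardinals below $\kappa$, and for $\alpha\in I$ put
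$$h(\alpha)=\begin{cases}\min(\tau,\alpha)&\text{if }\tau\leq\kappa,\\ \alpha^+&\text{if }\tau=\kappa^+.\end{cases}$$
Thus $1\leq h(\alpha)\leq\alpha^+$. For every normal measure $U$ on $\kappa$ we have $I\in U$ and $j_U(h)(\kappa)=\tau$.

\begin{definition}[The splitting forcing \cite{Kaplan}]\label{def:P}
A condition in $\po$ is a partial function $p$ on $I$ such that $p(\alpha)<h(\alpha)$ for all $\alpha\in\dom(p)$, and $\dom(p)\cap\lambda$ is nonstationary in $\lambda$ for every inaccessible $\lambda\leq\kappa$. A condition $p$ extends $q$ if $p\supseteq q$.
\end{definition}

The union of an increasing $\omega$-sequence of conditions is a condition, so $\po$ is $\sigma$-closed. Write $p_{\leq\alpha}$ and $p_{>\alpha}$ for the restrictions of $p$ to the coordinates $\leq\alpha$ and $>\alpha$. The map $p\mapsto(p_{\leq\alpha},p_{>\alpha})$ identifies $\po$ with a product, whose first factor we call $\po_{\leq\alpha}$. The bound on $h$ gives $|\po_{\leq\alpha}|\leq 2^{|\alpha|}$.

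\begin{lemma}\label{lem:fusion}
Let $\la D_\alpha\colon\alpha<\kappa\ra$ be a sequence of dense open subsets of $\po$. Every $p\in\po$ has an extension $q$ such that
\begin{equation}\tag{$*$}\label{star}
\text{for every $\alpha<\kappa$, the set $\{s\in\po_{\leq\alpha}\colon s\cup q_{>\alpha}\in D_\alpha\}$ is dense in $\po_{\leq\alpha}$.}
\end{equation}
\end{lemma}

\begin{proof}
List the pairs $(\alpha,s)$ with $\alpha<\kappa$ and $s\in\po_{\leq\alpha}$, without repetitions, in nondecreasing order of $\alpha$. If $\beta\leq\kappa$ is inaccessible and $\alpha<\beta$, then fewer than $\beta$ pairs have first coordinate $\leq\alpha$. So the list has the form $\la(\alpha_\xi,s_\xi)\colon\xi<\kappa\ra$, and
\begin{equation}\label{eq:list}
\text{if $\beta\in I$ and $\alpha_\xi<\beta$, then $\xi<\beta$.}
\end{equation}

Define an increasing sequence $\la q_\xi\colon\xi\leq\kappa\ra$, starting from $q_0=p$ and taking unions at limits. Given $q_\xi$, choose $r_\xi\in D_{\alpha_\xi}$ extending $s_\xi\cup(q_\xi)_{>\alpha_\xi}$, and put
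$$q_{\xi+1}=q_\xi\cup(r_\xi)_{>\alpha_\xi}.$$
We must check that $q_\delta$ is a condition when $\delta\leq\kappa$ is a limit. By \eqref{eq:list}, each coordinate added at step $\xi$ is greater than $\xi$. Hence, for every inaccessible $\lambda\leq\kappa$,
$$\dom(q_\delta\setminus p)\cap\lambda\ \subseteq\ \{\beta<\lambda\colon \beta\in\dom(r_\xi)\text{ for some }\xi<\min(\beta,\delta)\}.$$
The right side is a diagonal union of nonstationary subsets of $\lambda$, so it is nonstationary by Fodor's lemma. Thus $q_\delta\in\po$.

Let $q=q_\kappa$. Given $(\alpha,s)=(\alpha_\xi,s_\xi)$, the condition $s'=(r_\xi)_{\leq\alpha}$ extends $s$, and $s'\cup q_{>\alpha}$ belongs to $D_\alpha$ because it extends $r_\xi$.
\end{proof}

\begin{corollary}\label{cor:cardinals}
$\po$ preserves $\kappa$ and $\kappa^+$. Under GCH it preserves all cardinals.
\end{corollary}

\begin{proof}
All cardinal arithmetic in this proof is computed in $V$. Let $G\subseteq\po$ be generic, let $\lambda\leq\kappa$ be an infinite cardinal, and let $\dot f$ be a name for a function from $\lambda$ to the ordinals. For $\alpha<\lambda$ let $D_\alpha$ be the set of conditions deciding $\dot f(\alpha)$, and for the remaining $\alpha<\kappa$ let $D_\alpha=\po$. Take $q\in G$ satisfying \eqref{star}. For each $\alpha<\lambda$, the filter $G\cap\po_{\leq\alpha}$ is generic for $\po_{\leq\alpha}$, so $G$ contains a condition $s\cup q_{>\alpha}$, with $s\in\po_{\leq\alpha}$, that decides $\dot f(\alpha)$. There are at most $2^{|\alpha|}$ conditions of this form. Therefore the range of $\dot f_G$ is contained in a ground model set of size at most $\sum_{\alpha<\lambda}2^{|\alpha|}=2^{<\lambda}$.

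Since $2^{<\lambda}<\kappa$ for $\lambda<\kappa$, it follows that $\kappa$ is preserved. It also follows that $\lambda^+$ is preserved whenever $2^{<\lambda}=\lambda$. This equality holds for $\lambda=\kappa$, and under GCH it holds for every infinite $\lambda\leq\kappa$. Under GCH we also have $|\po|\leq\kappa^+$, so all successor cardinals, and hence all cardinals, are preserved.
\end{proof}

\section{Lifting a normal measure}\label{sec:lifts}

Let $G\subseteq\po$ be generic over $V$. By density, $g=\bigcup G$ is a function defined on all of $I$. Fix a normal measure $U\in V$ on $\kappa$, with ultrapower embedding $j\colon V\to M$.

Since $V_{\kappa+1}\subseteq M$, the conditions of $j(\po)$ with domain contained in $\kappa$ are exactly those of $\po$. For $p\in\po$, the restriction of $j(p)$ to $\kappa$ is $p$, and $\kappa\notin\dom(j(p))$ because $\dom(p)$ misses a club. On the other hand, $\kappa$ is a coordinate of $j(\po)$, and the values allowed there are the ordinals below $j(h)(\kappa)=\tau$. So for each $\eta<\tau$ the conditions
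$$j(p)\cup\{(\kappa,\eta)\}\qquad(p\in G)$$
generate a filter $H_\eta$ on $j(\po)$, and $j[G]\subseteq H_\eta$.

\begin{lemma}\label{lem:lifts}
Each $H_\eta$ is generic over $M$, so $j$ lifts to $j_\eta\colon V[G]\to M[H_\eta]$. This lift is the ultrapower embedding of the normal measure
$$U^*_\eta=\{X\in\mathcal P(\kappa)^{V[G]}\colon\kappa\in j_\eta(X)\}\in V[G].$$
The measures $U^*_\eta$ are pairwise distinct, and $M[H_\eta]$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Let $D\in M$ be a dense open subset of $j(\po)$, represented by a sequence $\la D_\alpha\colon\alpha<\kappa\ra$ of dense open subsets of $\po$. Take $q\in G$ satisfying \eqref{star}. Applying $j$ to \eqref{star} and taking $\alpha=\kappa$, we see that
$$\{p\in\po\colon p\cup\{(\kappa,\eta)\}\cup j(q)_{>\kappa}\in D\}$$
is dense in $\po$. This set lies in $V$, so it contains some $p\in G$. Since $D$ is open, $j(p\cup q)\cup\{(\kappa,\eta)\}\in D\cap H_\eta$.

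Silver's criterion now gives $j_\eta$. It is definable in $V[G]$ and has critical point $\kappa$, so $U^*_\eta$ is a normal measure in $V[G]$. Every element of $M[H_\eta]$ is the interpretation of a name $j(a)(\kappa)$, where $a\in V$ is a $\kappa$-sequence of $\po$-names. It therefore equals $j_\eta(\varphi)(\kappa)$, where $\varphi(\alpha)=a(\alpha)_G$. So the factor embedding $[\varphi]\mapsto j_\eta(\varphi)(\kappa)$ from $\Ult(V[G],U^*_\eta)$ to $M[H_\eta]$ is onto, and hence is the identity.

In particular $[g]_{U^*_\eta}=(\bigcup H_\eta)(\kappa)=\eta$, so the measures are distinct. Finally, interchanging two values $\eta,\zeta<\tau$ at the coordinate $\kappa$ is an automorphism of $j(\po)$ that belongs to $M$ and carries $H_\eta$ to $H_\zeta$. Thus $M[H_\eta]=M[H_\zeta]$.
\end{proof}

\begin{lemma}\label{lem:all}
If $W\in V[G]$ is a normal measure on $\kappa$ and $U\subseteq W$, then $W=U^*_\eta$ for some $\eta<\tau$.
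\end{lemma}

\begin{proof}
Let $\eta=j_W(g)(\kappa)$. Since $|g(\alpha)|\leq\alpha$ for all $\alpha\in I$, we have $|\eta|\leq\kappa$ in $V[G]$, and hence in $V$ by Corollary \ref{cor:cardinals}. In $V$, choose a well-ordering $(B,\prec)$ of type $\eta$ with $B\subseteq\kappa$, and let $f(\alpha)$ be the order type of $(B\cap\alpha,\prec)$ for $\alpha<\kappa$. Both $j$ and $j_W$ have critical point $\kappa$, so $j(f)(\kappa)=j_W(f)(\kappa)=\eta$. It follows that
$$S=\{\alpha\in I\colon g(\alpha)=f(\alpha)\}\in W.$$
The ground model set $\{\alpha\in I\colon f(\alpha)<h(\alpha)\}$ contains $S$, so it belongs to $W\cap V=U$. Hence $\eta<j(h)(\kappa)=\tau$.

Let $X=\dot X_G\in U^*_\eta$. For some $p\in G$, the condition $j(p)\cup\{(\kappa,\eta)\}$ forces $\kappa\in j(\dot X)$ over $M$. By \L o\'s's theorem,
$$A=\{\alpha\in I\colon p\cup\{(\alpha,f(\alpha))\}\text{ is a condition forcing }\alpha\in\dot X\}\in U.$$
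For $\alpha\in A\cap S$ the displayed condition is in $G$. Thus $A\cap S\subseteq X$, and $X\in W$. We have shown that $U^*_\eta\subseteq W$, and both are ultrafilters.
\end{proof}

\section{Restricting measures to the ground model}\label{sec:restrict}

It remains to ensure that every normal measure of the extension extends one from the ground model. This is the role of the Cohen real. Let $\co=2^{<\omega}$ be Cohen forcing.

\begin{lemma}\label{lem:restrict}
Let $\dot\qo$ be a $\co$-name for a $\sigma$-closed poset. If $W$ is a $\sigma$-complete ultrafilter on $\kappa$ in a generic extension by $\co*\dot\qo$, then $W\cap V\in V$.
\end{lemma}

\begin{proof}
Suppose that $(s^*,\dot q_0)$ forces $\dot W$ to be a counterexample, and work in $V$. No extension of $(s^*,\dot q_0)$ decides ``$A\in\dot W$'' for all $A\subseteq\kappa$, since its decisions would define $\dot W\cap V$ in $V$.

Let $\la s_n\colon n<\omega\ra$ list the extensions of $s^*$ in $\co$. Given $\dot q_n$, forced to extend $\dot q_0$, choose $A_n\subseteq\kappa$ and two extensions of $(s_n,\dot q_n)$ such that
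$$(t^0_n,\dot r^0_n)\Vdash A_n\notin\dot W\qquad\text{and}\qquad(t^1_n,\dot r^1_n)\Vdash A_n\in\dot W.$$
By lengthening $t^0_n$ and $t^1_n$, we may assume that they are incompatible. Let $\dot q_{n+1}$ be a name that is interpreted as $\dot r^i_n$ if $t^i_n$ is in the Cohen generic, and as $\dot q_n$ if neither is. Then $\dot q_{n+1}$ is forced to extend $\dot q_n$. After $\omega$ steps, let $\dot q$ name a common extension of all the $\dot q_n$.

By $\sigma$-completeness, it is forced by $(s^*,\dot q)$ that the sets among $A_n$ and $\kappa\setminus A_n$ ($n<\omega$) that lie in $\dot W$ have a common point. So there are $\alpha<\kappa$ and an extension $(s,\dot r)$ of $(s^*,\dot q)$ such that
$$(s,\dot r)\Vdash\forall n<\omega\ (A_n\in\dot W\leftrightarrow\alpha\in A_n).$$
Now $s=s_n$ for some $n$. For each $i<2$, the condition $(t^i_n,\dot r)$ extends both $(s,\dot r)$ and $(t^i_n,\dot r^i_n)$. Taking $i=0$ gives $\alpha\notin A_n$, and taking $i=1$ gives $\alpha\in A_n$, a contradiction.
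\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ro^\tau=\co*\dot\po$, where $\dot\po$ names the splitting forcing as defined in the Cohen extension, and let $c*G$ be generic over $V$. Cohen forcing preserves cardinals, and it preserves GCH if GCH holds. By the L\'evy--Solovay theorem $\kappa$ is measurable in $V[c]$, so Sections \ref{sec:fusion} and \ref{sec:lifts} apply with $V[c]$ as the ground model. Corollary \ref{cor:cardinals} gives the assertions about cardinals.

Let $U\in V$ be a normal measure on $\kappa$, and let $U'$ be the normal measure it generates in $V[c]$. A normal measure of $V[c][G]$ extends $U$ if and only if it extends $U'$, and $j_{U'}$ extends $j_U$. So Lemmas \ref{lem:lifts} and \ref{lem:all}, applied to $U'$, give clause 1 with $U^*_\eta=(U')^*_\eta$. In particular, $\kappa$ remains measurable.

Let $W\in V[c][G]$ be any normal measure on $\kappa$. Since $\po$ is $\sigma$-closed in $V[c]$, Lemma \ref{lem:restrict} shows that $U=W\cap V$ belongs to $V$. There it is a nonprincipal ultrafilter, and it inherits $\kappa$-completeness and closure under diagonal intersections from $W$. So $U$ is a normal measure in $V$, and $W$ is some $U^*_\eta$ by clause 1. This proves clause 2.
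\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The Fusion Lemma of \cite{Kaplan} allows a general $\beta$-closed poset, of suitably bounded rank, at each coordinate $\beta$. In that setting the recursion of Lemma \ref{lem:fusion} could strengthen the coordinate $\beta$ at cofinally many steps below $\beta$, and the resulting sequence need not have a bound. The auxiliary clubs prevent this. In the splitting forcing a coordinate never changes once it has a value, so the problem does not arise.

Similarly, Lemma \ref{lem:restrict} gives less than the Gap Forcing Theorem, since it says nothing about the restriction of $j_W$ to $V$. For normal measures this information comes afterwards: once $W$ is identified as $U^*_\eta$, that restriction is $j_U$. The results of \cite{Kaplan} on extenders use the Gap Forcing Theorem more substantially, and we make no claim about them.

\end{document}
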